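\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbf R}
\newcommand{\RP}{\mathbf{R}P}
\newcommand{\Hy}{\mathbf H^2}
\newcommand{\Af}{\mathit{Af}^{\ast}}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{defin}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\title{Linearising Hyperbolic Actions on the Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T Barbot proved that a hyperbolic action of a surface group on $\RP^2$ is
topologically conjugate to its linear part, and that only a projective
conjugacy can be Lipschitz. We give a short elementary proof. The conjugacy is
obtained by summing a geometrically convergent series, and its rigidity comes
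from the invariance of the expression $\delta(v+w)-\delta(v)-\delta(w)$.
Hyperbolicity is understood here as a strict bound on a stable norm. We show by
an example that it cannot be replaced by the condition, originally stated to be
equivalent, that each element has a saddle at the common fixed point.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be the fundamental group of a closed hyperbolic surface or, more
generally, a cocompact lattice of $SL(2,\R)$ or of its universal covering. An
action of $\Gamma$ on the projective plane which fixes a point $0$ is given by
matrices
\[
\rho(\gamma)=\begin{pmatrix}A_\gamma&0\\ c_\gamma&1\end{pmatrix},
\]
where $A_\gamma$ belongs to $GL(2,\R)$ and $c_\gamma$ is a linear form on
$\R^2$. Two simpler actions come with it:

\begin{enumerate}
\item \emph{The linear part} $\rho_1$, obtained by erasing $c_\gamma$. This is
an action on $\RP^2$ which preserves the line at infinity.
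\item \emph{The action on the hyperbolic plane} $\Hy$, through the image of
$A_\gamma$ in $PGL(2,\R)$. We write $\ell(\gamma)$ for the translation length
of $\gamma$.
\end{enumerate}

Put $u(\gamma)=\frac12\log|\det A_\gamma|$. The action $\rho$ is
\emph{hyperbolic} when the action on $\Hy$ is cocompact fuchsian and the stable
norm $\sup|u(\gamma)|/\ell(\gamma)$ of $u$ is less than $\frac12$
(Definition~\ref{hyp}). The linear part is then what Barbot calls a horocyclic
action. Our purpose is to give a new proof of the main result of \cite{bar01},
together with the uniqueness statement that accompanies it there
(Corollaries~\ref{exist}, \ref{final}):

\begin{thmA}[Barbot]
If $\rho$ is hyperbolic, there is a homeomorphism $f$ of $\RP^2$ such that
$f\circ\rho_1(\gamma)=\rho(\gamma)\circ f$ for all $\gamma$. It is unique up to
composition on the right with a homothety. Such a conjugacy, or its inverse, is
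Lipschitz exactly when it is projective.
\end{thmA}

We know of two earlier approaches.

\begin{enumerate}
\item \emph{Flag manifolds.} In \cite{bar01}, the action is realised as the
holonomy of a geometric structure on a Seifert manifold. The conjugacy is then
extracted from the developing map, with the help of Thurston's theorem on
foliations of circle bundles and of the minimality of horocyclic foliations.
Uniqueness is deduced from the rigidity of these foliations. The Lipschitz
statement rests on an ergodic argument, due to A Zeghib, and on the properness of
an action on flags.

\item \emph{Anosov representations.} In \cite{bar10}, Barbot recovered his
results by showing that hyperbolic actions are Anosov in the sense of Labourie
\cite{lab}. This brings in flat bundles over the geodesic flow and the structural
stability of hyperbolic sets. See \cite{lahn} for reducible Anosov
representations in higher dimension, and \cite{psw} for Lipschitz limit sets in
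general.
\end{enumerate}

The proof below uses neither a $3$--manifold nor a flow, and needs no stability
theorem and no measure theory. We keep from \cite[Section 4.3]{bar01} the form of
the conjugacy, $[w:z]\mapsto[w:z+\delta(w)]$, where $\delta$ is a homogeneous
function on $\R^2$ satisfying
\begin{equation}
\delta(A_\gamma w)=\delta(w)+c_\gamma(w). \tag{$\ast$}
\end{equation}
We treat this equation directly, by means of two observations.

\begin{itemize}
\item[--] If $A_{\gamma_n}w$ tends to $0$, then $(\ast)$ forces
$\delta(w)=-\lim c_{\gamma_n}(w)$. Along a geodesic ray this limit converges
geometrically, so it can serve as a definition (Section~\ref{sec:exist}).
\item[--] Since $c_\gamma$ is linear, $\delta(v+w)-\delta(v)-\delta(w)$ is
invariant under the group. If $\delta$ is Lipschitz, it suffices to shrink $w$ to
see that this quantity vanishes (Section~\ref{sec:descr}).
\end{itemize}

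The first observation is an elementary instance of a known method. Boundary maps
of Anosov representations are built as limits along rays in \cite{ggkw,bps}, and
similar series describe the invariant graphs of contracting skew products (see
for example \cite{dggj}). We do not know of an earlier use of the second
observation in this problem.

The hypothesis calls for a comment. Hyperbolicity is defined in two ways in
\cite{bar01}: by the bound on the stable norm, and by asking that $0$ be a saddle
for every element of infinite order. Their equivalence is asserted without proof
in \cite[Remark 2.2]{bar01}. The proofs in that paper use the bound on the norm,
which is also the condition for being Anosov \cite[Theorem 4.2]{bar10}. The
saddle condition allows just one further case, that of a norm equal to $\frac12$.
This case does occur, and the conjugacy may then fail to exist
(Section~\ref{sec:crit}):

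\begin{thmB}
The fundamental group of the closed orientable surface of genus two has a
faithful action $\rho$ as above, with $\det A_\gamma>0$, such that $0$ is a saddle
for every non-trivial element and $\rho$ is not topologically conjugate to its
linear part.
\end{thmB}

So Theorem A has to be read with the stable norm. Its assertions on uniqueness
and on Lipschitz conjugacies, however, hold under the saddle condition alone
(Lemma~\ref{converse}). Theorem B plays no part in the proof of Theorem A. It
agrees with the work of Bobb and Farre \cite{bf} on the boundary of the Anosov
locus, where a positivity condition on the cocycle produces unbounded heights;
their Section 1.4.1 indicates what to expect in the present setting.

\section{Preliminaries}

\subsection{Notation}

Points of $\RP^2$ are written $[w:z]$, with $w\in\R^2$ and $z\in\R$. We identify
$w$ with $[w:1]$, and denote by $L_\infty$ the line $z=0$. The word Lipschitz
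refers to any Riemannian metric on $\RP^2$.

Let $\Af$ be the group of linear maps $(w,z)\mapsto(Aw,z+c(w))$, with $A$
invertible. Let $\Gamma$ be any group and $\rho\colon\Gamma\to\Af$ a morphism.
Only the image matters, so we assume $\rho$ injective. We abbreviate $A_\gamma w$
to $\gamma w$. The morphism property gives
\begin{equation}\label{cocycle}
c_{\eta\gamma}(w)=c_\gamma(w)+c_\eta(\gamma w).
\end{equation}

The group $PGL(2,\R)$ is the isometry group of $(\Hy,d)$, whose boundary is
$\RP^1$. Let $o\in\Hy$ be the point fixed by $O(2)$. A matrix $g$ of determinant
$\pm1$ has operator norm $e^{d(o,go)/2}$ and spectral radius $e^{\ell(g)/2}$. In
particular, the eigenvalues of $A_\gamma$ have moduli
$e^{u(\gamma)\pm\ell(\gamma)/2}$.

\subsection{Hyperbolic morphisms}

\begin{defin}\label{hyp}
The morphism $\rho$ is \emph{hyperbolic} if:
\begin{itemize}
\item[(H1)] $\rho(\Gamma)$ acts properly discontinuously and cocompactly on $\Hy$;
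\item[(H2)] there is $\kappa\in[0,\frac12)$ such that
$|u(\gamma)|\le\kappa\,\ell(\gamma)$ for all $\gamma$.
\end{itemize}
\end{defin}

Under (H1), the elements of infinite order satisfy $\ell(\gamma)>0$, and their
repelling fixed points are dense in $\RP^1$, as are their attracting ones.
Condition (H2) then implies the \emph{saddle condition}:
\begin{itemize}
\item[(S)] $|u(\gamma)|<\frac12\ell(\gamma)$ for every $\gamma$ of infinite order.
\end{itemize}
This says that $A_\gamma$ has an expanded eigenvector $e_+$ and a contracted
eigenvector $e_-$. We call the contracted eigenvectors of these elements
\emph{stable vectors}. Under (H1) and (S), \emph{stable vectors are dense in
$\R^2$}.

\begin{rem}
We check that the definition covers the groups of \cite{bar01}. Our $u$ is the
class $L_u$ of \cite[Remark 2.2]{bar01}, and the best $\kappa$ in (H2) is its
stable norm.

For a lattice of the universal covering of $SL(2,\R)$, the action on $\Hy$ has as
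kernel the infinite cyclic centre $\langle h\rangle$, and (H1) requires $\rho(h)$
to have finite order. Now $A_h$ is scalar, and a power of $h$ is a product of
commutators, so $A_h=\pm I$. As $h^2$ is central, \eqref{cocycle} gives
$c_{h^2}\circ A_\gamma=c_{h^2}$ for all $\gamma$. Taking a saddle for $\gamma$, we
get $c_{h^2}=0$, so $\rho(h)^2=1$.

The saddle definition of \cite{bar01} also implies (H1). Indeed, it provides a
closed surface group, of finite index modulo the centre, whose non-trivial
elements all act as hyperbolic elements of $PSL(2,\R)$. This action is faithful,
hence non-elementary. A non-elementary subgroup of $PSL(2,\R)$ without elliptic
elements is discrete \cite[Chapter 8]{beardon}, and ours is cocompact since it is
not free. By (S), the stable norm of $u$ is then at most $\frac12$.
\end{rem}

\begin{defin}
A \emph{solution} is a continuous function $\delta\colon\R^2\to\R$ which
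satisfies $(\ast)$ and $\delta(tw)=t\delta(w)$ for all real $t$.
\end{defin}

For a solution $\delta$, the formula
\[
f_\delta[w:z]=[w:z+\delta(w)]
\]
defines a homeomorphism of $\RP^2$, with inverse $f_{-\delta}$. Equation $(\ast)$
says that $f_\delta\circ\rho_1(\gamma)=\rho(\gamma)\circ f_\delta$.

\section{Existence of the conjugacy}\label{sec:exist}

In this section $\rho$ is hyperbolic, and $q=e^{\kappa-1/2}<1$. For $w\neq0$, let
$r_w$ be the unit speed geodesic ray from $o$ to $[w]\in\RP^1$. A sequence
$(\gamma_n)_{n\ge0}$ \emph{follows $w$ within $R$} if
\[
d(\gamma_n^{-1}o,\,r_w(n))\le R\qquad\text{for all }n.
\]
By cocompactness, there is $R_0$ such that every $w\ne0$ is followed within $R_0$
by some sequence.

\begin{lem}\label{decay}
If $(\gamma_n)$ follows $w$ within $R$, then $|\gamma_nw|\le e^Rq^n|w|$.
\end{lem}

\begin{proof}
We have $r_w(n)=g_no$, where $g_n$ multiplies $w$ by $e^{n/2}$ and the orthogonal
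direction by $e^{-n/2}$. The matrix $e^{-u(\gamma_n)}A_{\gamma_n}g_n$ has
determinant $\pm1$ and moves $o$ by at most $R$, so its norm is at most
$e^{R/2}$. Applying it to $w$, we find
\begin{equation}\label{raw}
|\gamma_nw|\le e^{u(\gamma_n)+(R-n)/2}\,|w|.
\end{equation}
Finally $|u(\gamma_n)|\le\kappa\,d(o,\gamma_no)\le\kappa(n+R)$ by (H2).
\end{proof}

\begin{prop}\label{solution}
There is a solution. It is given by $\delta(0)=0$ and
$\delta(w)=-\lim c_{\gamma_n}(w)$, where $(\gamma_n)$ is any sequence following
$w$.
\end{prop}

\begin{proof}
Let $M(r)$ be the largest norm of $c_\gamma$ among the finitely many $\gamma$ with
$d(o,\gamma o)\le r$. By \eqref{cocycle},
\begin{equation}\label{step}
|c_\eta(w)-c_\gamma(w)|=|c_{\eta\gamma^{-1}}(\gamma w)|
\le M\big(d(\gamma^{-1}o,\eta^{-1}o)\big)\,|\gamma w|.
\end{equation}

\emph{Convergence.} If $(\gamma_n)$ follows $w$ within $R$, then \eqref{step} and
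Lemma~\ref{decay} give
\[
|c_{\gamma_0}(w)|\le M(R)|w|,\qquad
|c_{\gamma_{n+1}}(w)-c_{\gamma_n}(w)|\le M(2R+1)\,e^Rq^n|w|.
\]
So the limit exists. If $(\eta_n)$ also follows $w$ within $R$, then
$|c_{\eta_n}(w)-c_{\gamma_n}(w)|\le M(2R)|\gamma_nw|$, which tends to $0$. Thus
$\delta$ is well defined. It is homogeneous because $r_{tw}=r_w$. Taking $R=R_0$,
we obtain a constant $C$ such that $|\delta(w)|\le C|w|$ for all $w$.

\emph{Equivariance.} Let $(\gamma_n)$ follow $\gamma w$. The rays
$\gamma^{-1}r_{\gamma w}$ and $r_w$ have the same endpoint, so they stay at bounded
distance from each other. Hence $(\gamma_n\gamma)$ follows $w$, and $(\ast)$ is
the limit of the identity
$c_{\gamma_n\gamma}(w)=c_\gamma(w)+c_{\gamma_n}(\gamma w)$.

\emph{Continuity.} By $(\ast)$, for all $v$ and $\gamma$,
\[
|\delta(v)+c_\gamma(v)|=|\delta(\gamma v)|\le C|\gamma v|.
\]
Since $c_\gamma$ is continuous, the oscillation of $\delta$ at a point $w$ is at
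most $2C|\gamma w|$, whatever $\gamma$ is. By Lemma~\ref{decay}, it is zero.
\end{proof}

\begin{cor}\label{exist}
A hyperbolic action is conjugate to its linear part by $f_\delta$.\qed
\end{cor}

\section{Description of the conjugacies}\label{sec:descr}

Up to Corollary~\ref{final}, we assume only (H1), (S) and the existence of a
solution $\delta$.

\subsection{Uniqueness}

\begin{prop}\label{commute}
A homeomorphism $g$ of $\RP^2$ which commutes with every $\rho_1(\gamma)$ is a
homothety.
\end{prop}

\begin{proof}
Let $\gamma$ have infinite order, with eigenvectors $e_\pm$. The three fixed
points of $\rho_1(\gamma)$ are the attractor $[e_+:0]$, the repeller $[e_-:0]$ and
the saddle $0$. So $g$ fixes each of them, and preserves the set $\R e_-$ of
points whose forward orbit tends to $0$. By density of stable vectors, $g$ fixes
$L_\infty$ pointwise, and $g(w)=k(w)w$ on $\R^2\setminus0$ for some continuous
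function $k$. This function is $\Gamma$--invariant. Hence, for $t\neq0$,
\[
k(te_-)=\lim k(\gamma^{-n}e_++te_-)=\lim k(e_++t\gamma^ne_-)=k(e_+).
\]
Thus $k(tw)=k(w)$ for stable vectors $w$, and so for all $w\ne 0$. Now $k$ is a
continuous invariant function on $\RP^1$. It is constant, since
$\gamma^n[w]\to[e_+]$ whenever $[w]\ne[e_-]$.
\end{proof}

The displayed computation is a form of the classical Mautner argument.

\subsection{Regularity}

\begin{prop}\label{linear}
If $\delta$ is Lipschitz, then it is linear.
\end{prop}

\begin{proof}
Put $D(v,w)=\delta(v+w)-\delta(v)-\delta(w)$. By $(\ast)$ we have
$D(\gamma v,\gamma w)=D(v,w)$. If $\delta$ is $K$--Lipschitz, then
$|D(v,w)|\le2K|w|$. So, for a stable vector $w$ of $\gamma$,
\[
|D(v,w)|=|D(\gamma^nv,\gamma^nw)|\le2K|\gamma^nw|\longrightarrow0.
\]
By density, $D$ vanishes identically.
\end{proof}

\begin{cor}\label{final}
The conjugacies from $\rho_1$ to $\rho$ are the maps $f=f_\delta\circ g$, with $g$
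a homothety. If $f$ or $f^{-1}$ is Lipschitz, then $f$ is projective.
\end{cor}

\begin{proof}
For the first claim, apply Proposition~\ref{commute} to $f_\delta^{-1}\circ f$. If
$f^{\pm1}$ is Lipschitz, so is $f_{\pm\delta}$, and so is the map
$w\mapsto[w:\pm\delta(w)]$ on the unit circle $S^1$. Since $(w,z)\mapsto[w:z]$ is
a smooth covering from $S^1\times\R$ to $\RP^2\setminus0$, the function $\delta$
is Lipschitz on $S^1$, and on $\R^2$ by homogeneity. By Proposition~\ref{linear}
it is linear, so $f$ is projective.
\end{proof}

Projective transformations are smooth, hence Lipschitz. The proof of Theorem A is
complete.

\begin{rem}
When $\rho$ is hyperbolic, a Lipschitz bound at one point is enough. Suppose that
$|\delta(v)-\delta(w)|\le K|v-w|$ for all $v$ near some $w\neq0$. Choose a linear
form $\varphi$ with $\varphi(w)=\delta(w)$. By homogeneity and compactness of
$S^1$, there is $K'$ with $|\delta(v)-\varphi(v)|\le K'|\det(w,v)|$ for all $v$.
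Let $(\gamma_n)$ follow $w$ within $R$. By $(\ast)$ and \eqref{raw}, $\delta(v)$
differs from the linear expression $(\varphi+c_{\gamma_n})(\gamma_n^{-1}v)$ by at
most
\[
K'|\det(w,\gamma_n^{-1}v)|=K'e^{-2u(\gamma_n)}|\det(\gamma_nw,v)|
\le K'e^Rq^n|w||v|.
\]
So $\delta$ is a limit of linear forms, and is linear.

A function of bounded variation is differentiable somewhere. Therefore the
invariant Jordan curve $f_\delta(L_\infty)$ is rectifiable only if it is a
projective line. This contains \cite[Lemma 4.17, Corollary 4.18]{bar01}.
\end{rem}

\section{The critical case}\label{sec:crit}

We now examine what remains when (H2) is weakened to (S).

\begin{lem}\label{converse}
Assume (H1) and (S). If $\rho$ is topologically conjugate to $\rho_1$, then there
is a solution. In particular, Corollary~\ref{final} applies.
\end{lem}

\begin{proof}
Let $f$ be a conjugacy from $\rho_1$ to $\rho$. For $\gamma$ of infinite order,
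$f$ fixes the saddle $0$. It sends $[e_+:0]$ to the attractor of $\rho(\gamma)$,
which has the form $[e_+:z]$. By density, $f[w:0]=[w:\delta(w)]$ for a continuous
homogeneous function $\delta$. The equivariance of $f$ gives $(\ast)$.
\end{proof}

\subsection{A stable norm which is not attained}

Let $T$ be a compact hyperbolic torus with one geodesic boundary component. Its
fundamental group $F\subset PSL(2,\R)$ is free on two elements $a,b$ whose axes
cross, and $[a,b]$ represents the boundary. Let $\mathcal S$ be the set of
oriented non-separating simple closed geodesics of $T$. The next lemma combines
the cut and paste argument of McShane and Rivin \cite{mr} with a countability
argument of the kind used for joint spectral radii in \cite{btv}.

\begin{lem}\label{class}
There are a morphism $\alpha\colon F\to\R$ and elements $\gamma_n$ of $\mathcal S$
such that $|\alpha(\gamma)|<\ell(\gamma)$ for all $\gamma\neq1$, and
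$\alpha(\gamma_n)/\ell(\gamma_n)\to1$.
\end{lem}

\begin{proof}
Consider the norm $N(\alpha)=\sup_{\gamma\ne1}\alpha(\gamma)/\ell(\gamma)$ on the
plane $H^1(T,\R)$. A primitive closed geodesic which is not simple splits at a
crossing into two loops. Straightening them preserves the total homology class
and decreases the total length. There are finitely many closed geodesics below
any given length, so we may argue by induction: every positive ratio
$\alpha(\gamma)/\ell(\gamma)$ is equalled or exceeded on a simple geodesic. The
latter is non-zero in homology, so it belongs to $\mathcal S$.

For $\gamma\in\mathcal S$, let $E_\gamma$ be the closed subset of the circle
$\{N=1\}$ defined by $\alpha(\gamma)=\ell(\gamma)$. Two distinct elements
$\gamma,\eta$ of $\mathcal S$ are opposite or cross, because the complement of
$\gamma$ is a pair of pants. If they cross, joining them at a crossing and
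straightening gives a geodesic homologous to $\gamma+\eta$ and shorter than
$\ell(\gamma)+\ell(\eta)$. In both cases $E_\gamma\cap E_\eta=\emptyset$. Moreover,
no $E_\gamma$ contains two opposite points.

By Sierpi\'nski's theorem \cite{sier}, a compact connected metric space is not a
countable disjoint union of proper closed subsets. So some $\alpha$ of norm $1$
lies in no $E_\gamma$. By the first paragraph, it has the required properties.
\end{proof}

\subsection{Proof of Theorem B}

Every element of $\mathcal S$ is represented by a word in which all the exponents
of $a$ have the same sign, and likewise for $b$ \cite{oz}. After extracting a
subsequence, and replacing $a$ or $b$ by its inverse, we may assume that the
$\gamma_n$ are positive words.

Since the axes of $a$ and $b$ cross, one of the arcs of $\RP^1$ joining their
attracting points contains neither repelling point. Both $a$ and $b$ map this arc
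into itself. In a suitable basis, their lifts $\bar a,\bar b\in SL(2,\R)$ of
positive trace therefore map the closed positive quadrant $Q$ into itself. Put
$\varphi(x,y)=x+y$, and define $\rho$ on $F$ by
\[
\rho(s)(w,z)=\big(e^{-\alpha(s)/2}\,\bar s\,w,\ z+\varphi(w)\big),\qquad s=a,b.
\]

\emph{Extension to a closed surface.} Let $\Sigma$ be the double of $T$. Its
fundamental group $\Gamma$ is the amalgam of $F$ and of a copy $F'$ along $[a,b]$.
The matrix $\rho([a,b])$ has eigenvalues of moduli $\mu>1>\mu^{-1}$. Let $J$ act
by $-1$ on its contracted eigenline and by $1$ on the two others. Then $J$ belongs
to $\Af$, commutes with $\rho([a,b])$, and acts on $\Hy$ as the reflection in the
axis of $[a,b]$. For the copy $\gamma'\in F'$ of $\gamma\in F$, set
$\rho(\gamma')=J\rho(\gamma)J^{-1}$.

This extends $\rho$ to $\Gamma$, with positive determinants. The action on $\Hy$
is the holonomy of $\Sigma$, so $\rho$ is faithful and satisfies (H1). The folding
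map $\Sigma\to T$ induces a morphism $p\colon\Gamma\to F$ with
$\ell(p\gamma)\le\ell(\gamma)$, and $u=-\frac12\,\alpha\circ p$. Thus $u(\gamma)=0$
if $p\gamma=1$, and $|u(\gamma)|<\frac12\ell(p\gamma)\le\frac12\ell(\gamma)$
otherwise. So (S) holds.

\emph{Absence of a conjugacy.} By Lemma~\ref{converse}, it is enough to rule out a
solution $\delta$. Suppose there is one, and choose $C>0$ with
$|\delta|\le C\varphi$ on $Q$. Let $\gamma$ be a positive word with $m\ge1$
letters. The matrix $A_\gamma$ has non-negative entries, so it has an eigenvector
$w_0\in Q$ for its spectral radius
\[
\lambda=e^{(\ell(\gamma)-\alpha(\gamma))/2}>1.
\]
Let $w_1,\dots,w_m=\lambda w_0$ be the successive images of $w_0$ under the
letters of $\gamma$. They lie in $Q$, and $(\ast)$ gives
\[
\delta(w_{j+1})=\delta(w_j)+\varphi(w_j).
\]
Summing over $j$ yields $(\lambda-1)\delta(w_0)>0$, so $\delta(w_0)>0$. Since
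$\delta(w_{j+1})\ge(1+1/C)\,\delta(w_j)$, we deduce $\lambda\ge(1+1/C)^m$. On the
other hand $\ell(\gamma)\le mB$, where $B=\max\{d(o,ao),d(o,bo)\}$. Hence
\[
1-\frac{\alpha(\gamma)}{\ell(\gamma)}\ \ge\ \frac2B\log\Big(1+\frac1C\Big)>0
\]
for all positive words. This contradicts $\alpha(\gamma_n)/\ell(\gamma_n)\to1$.\qed

\section{Conclusion}

The uniform bound (H2) entered the proof of Theorem A only through
Lemma~\ref{decay}, and Theorem B shows that it cannot be dropped. We leave two
questions open.

\medskip\noindent\textbf{Question 1}\quad Suppose that (H1) and (S) hold and that
the stable norm of $u$ equals $\frac12$. For which cocycles $c$ is there a
solution? Can a solution be non-linear?

\medskip\noindent\textbf{Question 2}\quad The limit curve of an irreducible small
deformation of $\rho_1$ in $PGL(3,\R)$ is not Lipschitz \cite{bar10}. Is there an
invariant quantity, analogous to $D$, which proves this as briefly as in
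Proposition~\ref{linear}?

\end{document}
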